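\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\gs}{\gamma_{\mathrm{sad}}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{Bistable boundary conditions force\\ an odd number of cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a generic 2-parameter family of vector fields have an S or Z shaped
curve of restpoints over one side of a parameter square, and no other
bifurcation over the boundary. A theorem of Rand and S\'aez says that,
unless there is a fold-Hopf bifurcation, some set of fold curves carries
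an odd number of cusps. By counting the turning points of one parameter
along the fold curves we give a short proof that the total number of
cusps is odd, with no fold-Hopf exception. Their statement also places
an odd number of cusps on the boundary of one sheet of saddles. A
gradient example in $\R^3$ shows that this is false as worded. When the
sheet is bounded by fold curves, as their proof supposes, we determine
exactly when it is true.
\end{abstract}

A bistable switch is usually recognised by its bifurcation graph. As one
parameter varies the restpoints trace out an S or a Z, in which two
branches of attractors are joined at folds to a branch of saddles. If a
second parameter straightens the graph out, one expects to meet a cusp
on the way. Applications of catastrophe theory relied on this inference
\cite{Zeeman,Poston}, its critics disputed it \cite{Zahler}, and Stewart
\cite{Stewart} justified it for gradient systems on a line. Rand et al.\
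\cite{RRSCS} obtained an odd number of cusps under a further condition
on the dynamics.

Rand and S\'aez \cite{RS} took up the general problem, in a phase space
of any dimension. Their conclusion is that, in the absence of fold-Hopf
bifurcations, a certain set of fold curves carries an odd number of
cusps. To reach it they approximate the fold curves by curves of saddles,
join them by tunnels into one contractible loop, and follow centre
manifolds round the loop. We reach this conclusion without these
constructions and without excluding fold-Hopf bifurcations, by taking
the set of \emph{all} fold curves (Theorem \ref{thm:all}).

The change of set is necessary. Theorem 1 of \cite{RS} uses the boundary
of the sheet of saddles that contains the middle branch of the
S.\footnote{Numbered statements of \cite{RS} are cited from the arXiv
version dated December 2024. The formulation in terms of a set of curves
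is that of the abstract of the journal version.} We do not prove that
wording, because it is false in every dimension $n\ge 3$
(Theorem \ref{thm:example}). We prove a corrected form of it, also by a
short argument (Theorem \ref{thm:sheet}).

The method for Theorem \ref{thm:all} is classical. Thom \cite{Thom}
related the parity of the number of cusps of a map to the plane to the
Euler characteristic, and the device of composing such a map with a
linear function belongs to that theory; see also Levine \cite{Levine}.
Theorem \ref{thm:all} could also be deduced from the extension of Quine's
formula \cite{Quine} to surfaces with boundary by Fukuda and Ishikawa
\cite{FI}. We use none of these results. The global facts that we need
are Sard's theorem, Morse's formula for the Euler characteristic, and the
Euler characteristics of orientable surfaces. The idea of counting
reversals of the fold direction, used for Theorem \ref{thm:sheet}, comes
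from \cite{RRSCS,RS}.

The reason for the odd number is easily described. Let the S lie over
the right side of the square and watch the horizontal parameter
$\theta_1$ along the fold curves. One fold curve leaves the right side
and comes back to it, and the others are closed, so $\theta_1$ turns
round an odd number of times. A turn is either a cusp or a critical
point of $\theta_1$ on the surface of restpoints. This surface is
orientable and has one boundary circle, which makes the number of
critical points even.

\section{Main results}

Let $M\subset\R^n$ be a closed disc with smooth boundary and let
$P=[-1,1]^2$. We consider a $C^r$ family $\dot x=X(x,\theta)$, $r\ge3$,
with $x\in M$ and $\theta=(\theta_1,\theta_2)\in P$, which points inwards
on $\partial M$. Its \emph{catastrophe manifold} is
\[
\cM=\{(x,\theta)\in M\times P: X(x,\theta)=0\},
\]
and $\chi:\cM\to P$ is the projection. Write $A=D_xX$, let $\delta$ be
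the restriction of $\det A$ to $\cM$, and put $\cS=\delta^{-1}(0)$. Off
$\cS$ the map $\chi$ is a local diffeomorphism. The generic property
that we use is the following, in the form given to it by Whitney
\cite{Whitney}.
\begin{itemize}
\item[(G)] Zero is a regular value of $X$ and of $\delta$, so that $\cM$
is a surface and $\cS$ is a curve. The velocity of $\chi$ along $\cS$
has only simple zeros.
\end{itemize}
These zeros are the \emph{cusps}. The Note after Lemma \ref{lem:local}
checks that (G) follows from the usual nondegeneracy conditions for
fold, cusp, Bogdanov-Takens (BT) and fold-Hopf (fH) points, and that the
cusps are then the cusp bifurcations. The components of $\cS$ are the
\emph{fold curves}, and the closed ones are \emph{fold circles}. A
\emph{$k$-saddle} is a hyperbolic restpoint with $k$ unstable dimensions.

The boundary conditions are those of \cite{RS}.
\begin{itemize}
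\item[(i)] The restpoints over the side $\theta_1=1$ form a smooth arc.
Two generic folds $\x_1,\x_2$ of the 1-parameter family on this side,
neither over a corner, cut it into two arcs of attractors and a middle
arc $\gs$ of 1-saddles. No other bifurcation occurs over $\partial P$.
\item[(ii)] The folds are \emph{opposed}. That is, if the unstable
eigenline is oriented continuously along $\gs$, then its limit agrees
with the direction of the flow on the centre manifold at exactly one of
$\x_1$ and $\x_2$.
\end{itemize}

\begin{theorem}\label{thm:all}
If {\rm (G)} and {\rm (i)} hold then the number of cusps in $\cM$ is odd,
and so is the number in the component of $\cM$ that contains $\gs$. In
particular there is a cusp over the interior of $P$.
\end{theorem}

Now let $\cM_S$ be the component containing $\gs$ of the set of
1-saddles in $\cM$. Let $\cB=\overline{\cM_S}\setminus\cM_S$ be its
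boundary and $N_S$ the number of cusps on $\cB$. Theorem 1 of \cite{RS}
asserts that $N_S$ is odd if there is no fH point.

Suppose, as the proof in \cite{RS} does, that $\cB\subset\cS$. We shall
see that $\overline{\cM_S}$ is then a compact surface whose edge
$\cB\cup\gs$ is a union of circles, and that the unstable eigenline
extends to a line bundle $L$ on this surface. Over the edge there is a
second line bundle $K$, equal to $\ker A$ on $\cB$ and to $L$ on $\gs$.
Call a circle of the edge \emph{twisted} if exactly one of $K$ and $L$
is a M\"obius band over it.

\begin{theorem}\label{thm:sheet}
Suppose that {\rm (G)}, {\rm (i)} and {\rm (ii)} hold and that
$\cB\subset\cS$. Then $N_S$ is odd if and only if the number of twisted
circles is even. In particular, $N_S$ is odd if $A$ has no positive
eigenvalue at any point of $\cB$.
\end{theorem}

\begin{theorem}\label{thm:example}
For each $n\ge3$ there is a polynomial gradient family such that every
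family sufficiently $C^3$-close to it satisfies {\rm (i)} and {\rm (ii)},
has no fH point, and has $\cB\subset\cS$ and $N_S=4$.
\end{theorem}

\head{Notes.}
1. Theorem \ref{thm:all} allows BT and fH points, does not use (ii), and
needs no assumption on periodic orbits or other recurrence.

2. The last case of Theorem \ref{thm:sheet} covers the familiar
situation in which the saddles of $\cM_S$ disappear only by meeting
attractors. In \cite{RS}, just before Proposition 2, the bundles of
centre lines and of nearby unstable lines are taken always to have the
same topological type. This can fail where 1-saddles meet 2-saddles,
since there the centre line is a limit of \emph{stable} directions.

3. The results apply to a smooth family of functions $f_\theta$ on
taking $X=-\nabla f_\theta$. The eigenvalues are then real, so
$\cB\subset\cS$ automatically. If $n\le2$, then along each circle $K$ is
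either $L$ or its rotation through a right angle, so no circle is
twisted. Thus Theorem 2 of \cite{RS}, which asserts that $N_S$ is odd for
families of functions, holds for $n\le2$ and fails for $n\ge3$. Its
conclusion that a cusp exists holds for all $n$.

\section{Proof of Theorems \ref{thm:all} and \ref{thm:sheet}}

\head{Preliminaries.}
At a point of $\cS$ the matrix $A$ has rank $n-1$, because the
differential of the determinant vanishes at matrices of lower rank. We
make the Lyapunov-Schmidt reduction there. Choose a vector $e$ outside
the range of $A$ and a linear coordinate $u$ on $\R^n$ that is nonzero
on $\ker A$. By the implicit function theorem the nearby solutions of
$X\in\R e$ form a graph $x=\xi(u,\theta)$. Define $g$ by
\begin{equation}\label{eq:reduction}
X(\xi(u,\theta),\theta)=g(u,\theta)\,e .
\end{equation}
Locally $\cM$ is the surface $g=0$ in $(u,\theta_1,\theta_2)$-space, and
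$\nabla g\ne0$ on it since $DX$ has rank $n$. Subscripts $u,1,2$ denote
derivatives in these variables.

Differentiating (\ref{eq:reduction}) gives $A\xi_u=g_ue$, so by Cramer's
rule $\delta$ is a nonvanishing multiple of $g_u$. Hence $\cS$ is given
by $g=g_u=0$, and by (G) these equations are independent. On $\cS$ we
have $\nabla g=(0,g_1,g_2)$, and therefore a nonzero tangent vector to
$\cS$ is
\begin{equation}\label{eq:T}
T=\nabla g\times\nabla g_u=(\Delta,\;g_2\,g_{uu},\;-g_1\,g_{uu}),
\qquad \Delta=g_1g_{u2}-g_2g_{u1}.
\end{equation}
Let $h$ be the function $\theta_1$ on $\cM$. Its derivative along $T$ is
$g_2\,g_{uu}$, and the first lemma interprets the two factors.

\begin{lemma}\label{lem:local}
The zeros of $g_{uu}$ on $\cS$ are the cusps, and they are simple. The
zeros of $g_2$ on $\cS$ are the critical points of $h:\cM\to\R$, and
such a zero is simple if and only if the critical point is nondegenerate.
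\end{lemma}

\head{Proof.}
By (\ref{eq:T}) the velocity of $\chi$ along $\cS$ is $g_{uu}$ times the
nonzero vector $(g_2,-g_1)$. So the first claim follows from (G).

The function $h$ is regular off $\cS$. On $\cS$ it is critical where
$\nabla g$ is parallel to $(0,1,0)$, that is, where $g_2=0$. At such a
point $(u,\theta_2)$ are coordinates on $\cM$, and implicit
differentiation shows that the Hessian of $h$ has determinant
$(g_{uu}g_{22}-g_{u2}^2)/g_1^2$. By (\ref{eq:T}),
$T\cdot\nabla g_2=-g_1(g_{uu}g_{22}-g_{u2}^2)$. These two numbers vanish
together.
\qed

\head{Note.}
Where $g_{uu}=0$ we have $T=(\Delta,0,0)$ and
$T\cdot\nabla g_{uu}=\Delta g_{uuu}$. So, given that $DX$ has rank $n$
and $A$ has rank $n-1$, condition (G) says exactly that either
$g_{uu}\ne0$, or else $g_{uu}=0$ and $\Delta g_{uuu}\ne0$. The second
alternative is the usual condition for a generic cusp. Differentiating
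(\ref{eq:reduction}) twice shows that the first is equivalent to
$p\cdot D_x^2X(q,q)\ne0$, where $p$ and $q$ are left and right null
vectors of $A$. This inequality is among the conditions defining generic
fold, BT and fH points \cite[Chapters 5 and 8]{Kuznetsov}.

\begin{lemma}\label{lem:boundary}
The surface $\cM$ is compact and orientable. Its boundary is one circle,
and the part over $\theta_1=-1$ is one arc. The curve $\cS$ consists of
finitely many circles and one arc $\cC$. It meets $\partial\cM$ only at
the ends of $\cC$, where $h=1$ and $g_2\,g_{uu}\ne0$.
\end{lemma}

\head{Proof.}
By (i) the only points of $\cS$ over $\partial P$ are $\x_1$ and $\x_2$.
As they are generic folds for the parameter $\theta_2$, they have
$g_2\,g_{uu}\ne0$. Thus $\chi$ and $\chi|_{\cS}$ are transverse to
$\partial P$. No restpoint lies on $\partial M$. So $\cS$ is a compact
1-manifold with two ends, and $\cM$ is a compact surface, with corners,
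bounded by $\chi^{-1}(\partial P)$. It is orientable because it is a
regular level set of a map to $\R^n$.

Over the union of the three sides other than $\theta_1=1$ the map $\chi$
is a covering, with $d$ sheets say. The arc in (i) then has $2d$ ends.
Hence $d=1$, and the single sheet closes this arc up into a circle.
\qed

\head{Proof of Theorem \ref{thm:all}.}
We may suppose that the zeros of $g_2$ on $\cS$ are simple. Indeed, this
says that the vertical line is a regular value of the map
$\cS\to\R P^1$ which assigns to each point the image of $d\chi$, the line
spanned by $(g_2,-g_1)$. By Sard's theorem we can arrange it by
shrinking the square slightly and rotating it, with its axes, through a
still smaller angle. By transversality this preserves the conclusions of
Lemma \ref{lem:boundary}, and it loses no cusp.

Let $N$ be the number of cusps and $k$ the number of critical points of
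$h$ on $\cM$. By (\ref{eq:T}) the derivative of $h$ along $\cS$ is
locally a nonvanishing multiple of $g_2\,g_{uu}$. By
Lemma \ref{lem:local} it therefore has $N+k$ zeros, counted with
multiplicity. It changes sign an even number of times round each circle.
It changes sign an odd number of times along $\cC$, since $h$ begins by
decreasing from $1$ and ends by increasing to $1$. Hence $N+k$ is odd.

The critical points of $h$ are nondegenerate and interior, and $h$ has
nonzero derivative along the two arcs over $\theta_2=\pm1$. So $h$ has a
gradient-like vector field tangent to these arcs, and Morse theory
\cite[Chapter 6]{Hirsch} builds $\cM$, up to homotopy, from the arc $h=-1$
by attaching one cell for each critical point. The Euler characteristic
of $\cM$ is thus congruent to $1+k$ modulo $2$. But it is odd, because a
connected orientable surface of genus $m$ has Euler characteristic $2-2m$
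if it is closed and $1-2m$ if it has one boundary circle. Hence $k$ is
even and $N$ is odd.

The same count applies to the component of $\cM$ that contains
$\partial\cM$.
\qed

\head{Proof of Theorem \ref{thm:sheet}.}
Since $\cB\subset\cS$, the set $\cM_S$ is a component of
$\cM\setminus\cS$. The sign of $\delta$ is constant on it and changes
across $\cS$. So $\cM_S$ lies on just one side of each fold curve that it
touches, and it meets the circle $\partial\cM$ only in $\gs$. Thus
$\overline{\cM_S}$ is a compact surface whose edge consists of
$\cC\cup\gs$ and some fold circles.

Let $\lambda$ be the largest real part of an eigenvalue of $A$. It is
continuous, and on $\overline{\cM_S}$ it is itself a nonnegative
eigenvalue. The space $L=\ker(A-\lambda I)$ is always a line there. For
$\lambda=0$ this is because $A$ has rank $n-1$. For $\lambda>0$ it is
because a limit of 1-saddles has at most one eigenvalue, with
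multiplicity, in the open right half-plane. So $L$ is a line bundle, and
$K=L$ wherever $\lambda=0$, in particular at $\x_1$ and $\x_2$.

On $\cB$ define a section of $K$ by $v=d\delta(q,0)\,q$, where $q$ is
either unit vector in $\ker A$; the vector $(q,0)$ is tangent to $\cM$.
Locally $d\delta(q,0)$ is a nonvanishing multiple of $g_{uu}$. So $v$
vanishes exactly at the cusps and reverses direction at each.

Near $\x_1$ and $\x_2$, $\delta$ is $\lambda$ times the product of the
stable eigenvalues, and that product has sign $(-1)^{n-1}$. At these two
points the flow on the centre manifold, in a coordinate $s$ along $q$, is
$\dot s=\frac12d\lambda(q,0)\,s^2+o(s^2)$. So at both $(-1)^{n-1}v$
points in the direction of the flow. By (ii), $v$ extends along $\gs$
with exactly one reversal, and then it has $N_S+1$ reversals in all.

A section of a line bundle over a circle, with finitely many zeros,
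reverses an odd number of times exactly when the bundle is a M\"obius
band. So the number of circles on which $K$ is a M\"obius band has the
parity of $N_S+1$. The corresponding number for $L$ is even: $L$ is
defined over the whole surface, and the zero set of a generic section is
a compact 1-manifold, which has an even number of ends. Hence the number
of twisted circles has the parity of $N_S+1$.

Finally, if $A$ has no positive eigenvalue on $\cB$, then $\lambda=0$
there, so $K=L$ and no circle is twisted.
\qed

\section*{Appendix. A sheet of saddles with four cusps}

Here we prove Theorem \ref{thm:example}. The plan is to take the standard
cusp and make a hole with three cusps in its sheet of saddles. It is
enough to treat $n=3$, since further variables obeying $\dot w=-w$ change
nothing.

\head{A map of the plane.}
Give $z=(z_1,z_2)$ polar coordinates $(r,\varphi)$, write
$c=\cos3\varphi$ and $s=\sin3\varphi$, and put
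\[
G(z)=\tfrac14|z|^4+\tfrac12(z_1^3-3z_1z_2^2)=\tfrac14r^4+\tfrac12r^3c .
\]
In the orthonormal polar frame the Hessian of $G$ is
\[
H=r\begin{pmatrix}3(r+c)&-3s\\-3s&r-3c\end{pmatrix},\qquad
\operatorname{tr}H=4r^2,\qquad \det H=3r^2(r^2-2rc-3).
\]
Apart from the origin, $\det H$ vanishes only on the closed curve
$\Gamma$ given by $r=c+\sqrt{c^2+3}$, and its gradient is nonzero there.
On $\Gamma$ we have $1\le r\le3$. Let $D$ be the closed disc bounded by
$\Gamma$. Then $H$ is positive definite outside $D$, and indefinite in
the interior of $D$ except at the origin.

A nonzero tangent vector to $\Gamma$ is $\tau=(-3s,\,r-c)$, so the
velocity of $\nabla G$ along $\Gamma$ is
\[
H\tau=r\bigl(-6s(2r+c),\;9s^2+(r-3c)(r-c)\bigr).
\]
As $2r+c\ge1$, the first component vanishes only where $s=0$, and it does
so simply. At those points $(c,r)$ is $(1,3)$ or $(-1,1)$, and the second
component is $0$ or $8$ respectively. So the velocity has exactly three
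zeros, at $\varphi=0,\pm2\pi/3$, and they are simple.

Put $\Phi(z)=(0,\frac12)+\nabla G(z)/500$. On $D$ we have
$|\nabla G|\le r^3+\frac32r^2<50$, so $\Phi(D)$ lies in the closed disc
$E$ of radius $\frac1{10}$ about $(0,\frac12)$. The leading term of
$\nabla G$ is $|z|^2z$, so $\Phi$ is proper and has degree one. Every
preimage of a point outside $E$ has positive Jacobian, so there is
exactly one. Thus $\Phi$ is a diffeomorphism over the complement of $E$.

\head{The family.}
For $x=(y,z)\in\R\times\R^2$ consider
\begin{equation}\label{eq:example}
\dot y=-y^3+\theta_1y+\theta_2+\varepsilon z_1,\qquad
\dot z=(y,\theta_1)-\Phi(z).
\end{equation}
Since $x\cdot\dot x=-y^4-|z|^4/500+O(|x|^3)$ for large $|x|$, we can take
$M$ to be a large ball. For $\varepsilon>0$ this is the downward gradient
flow of
\[
f_\theta=\tfrac14y^4-\tfrac12\theta_1y^2-\theta_2y
+\varepsilon\bigl(G(z)/500-yz_1-(\theta_1-\tfrac12)z_2\bigr)
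\]
in the metric $dy^2+\varepsilon|dz|^2$, which becomes Euclidean when $z$
is rescaled.

First take $\varepsilon=0$. The derivatives with respect to $y$,
$\theta_1$ and $\theta_2$ show that $DX$ has rank $3$. The restpoints are
given by $(y,\theta_1)=\Phi(z)$ and $\theta_2=y^3-\theta_1y$. So $z$ is a
global coordinate on $\cM$, and
\[
\chi=\psi\circ\Phi,\qquad \psi(y,\theta_1)=(\theta_1,\,y^3-\theta_1y).
\]
The matrix $A$ is block triangular. Its eigenvalues are $\theta_1-3y^2$
and those of $-H/500$.

\head{The boundary conditions.}
The set $\psi(E)$ lies in the interior of $P$. Over $\partial P$,
therefore, each restpoint of the scalar equation
$\dot y=-y^3+\theta_1y+\theta_2$ gives exactly one restpoint of
(\ref{eq:example}), which is hyperbolic and globally attracting within
its plane $y=\mathrm{const}$. The scalar equation bifurcates over
$\partial P$ only at the two generic folds $\theta_1=1$,
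$y=\pm1/\sqrt3$, and its restpoints over that side form an S. Over
$\partial P$ the only chain recurrent points of (\ref{eq:example}) are
the restpoints, and at most one of these is not an attractor. So there
is no global bifurcation there, and a small perturbation creates none.
This gives (i).

The unstable line along $\gs$ and its limits at the folds are transverse
to the $z$-plane, so we may orient them by increasing $y$. At the folds
the quadratic coefficient of $\dot y$ is $-3y=\mp\sqrt3$. The signs
differ, which gives (ii).

\head{The cusps.}
Let $W=\{(y,\theta_1):3y^2\le\theta_1\le1\}$. This is a closed
topological disc with $E$ in its interior, and $\psi(W)\subset P$. The
compact region $\Phi^{-1}(W)$ is bounded by the single Jordan curve
$\Phi^{-1}(\partial W)$, so it is a disc with $D$ in its interior. By the
list of eigenvalues, the 1-saddles are the points of this disc that lie
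outside $D$ and have $\theta_1>3y^2$. They form a connected set, which is
therefore $\cM_S$. As in the scalar equation, each is linked by its
unstable manifold to two different attractors.

The closure of $\cM_S$ is an annulus and $\cB=\cC\cup\Gamma$, where
$\cC$ is the preimage under $\Phi$ of the parabolic part of
$\partial W$. Along $\cB$ the function
$\delta=(\theta_1-3y^2)\det H/500^2$ has nonzero gradient and the zero
eigenvalue is simple. Near $\cC$ the map $\Phi$ is a diffeomorphism, and
$\psi(y,3y^2)=(3y^2,-2y^3)$, so $\cC$ carries one cusp. Near $E$ the map
$\psi$ is a local diffeomorphism, so $\Gamma$ carries three. Hence
$N_S=4$.

\head{Perturbation.}
We have verified (G) near the compact annulus $\overline{\cM_S}$. It is
a transversality condition on derivatives of $X$ of order at most three,
and on the annulus the only eigenvalue on the imaginary axis is the
simple zero along $\cB$. So under a $C^3$-small perturbation the annulus,
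its fold curves and its four cusps move slightly, no cusp is added to
$\cB$, and (i) and (ii) persist. Moreover, at every restpoint of the
unperturbed family the eigenvalues are real and at most two vanish. An fH
point needs three eigenvalues on the imaginary axis, so by compactness no
nearby family has one. This open set of families contains the gradient
family (\ref{eq:example}) for small $\varepsilon>0$, which proves
Theorem \ref{thm:example}.
\qed

\head{Note.}
Since the set is open it contains generic families, and generic gradient
families, so no genericity assumption excludes the example. The circle
$\Gamma$ is twisted: its three cusps make $K$ a M\"obius band, while $L$
is oriented by increasing $y$. The further odd number of cusps required
by Theorem \ref{thm:all} appears, after a generic perturbation, near the
degenerate restpoint $z=0$, which lies inside the hole and away from
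$\cB$.

\end{document}
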